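\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Roots of quasipositive braids]{Roots of quasipositive braids are not always quasipositive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito and Kawamuro asked whether a root of a quasipositive braid must be quasipositive. We show that the answer is no on any number $n\geq 3$ of strands. On three strands we determine exactly which sets occur as the set of exponents $k$ for which the $k$-th power of a braid is quasipositive: they are the empty set and the additive semigroups with finite complement. As applications, products of right-handed Dehn twists are not closed under taking roots, and the quotient of a periodic quasipositive knot need not be quasipositive.
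\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $\sigma_1,\ldots,\sigma_{n-1}$. A \emph{band} is a conjugate of $\sigma_1$, and a braid is \emph{quasipositive} if it is a possibly empty product of bands. These braids form a monoid $QP(n)$. Their closures, the \emph{quasipositive links}, are exactly the links cut out transversely by complex curves on the unit sphere of $\mathbb{C}^2$ \cite{Ru,BO}.

For positive braids, Garside theory shows that positivity descends to roots: if a positive power of $\beta$ is conjugate to a positive braid, then so is $\beta$ \cite{Le}. It is natural to expect the same of quasipositive braids. Let $Dehn^+(n,k)$ be the monoid of $n$-braids whose lift to the $k$-fold cyclic branched cover of the disk is a product of right-handed Dehn twists \cite{EV}. Ito and Kawamuro raised the following problem.

\begin{question}\cite[Question 4.1]{IK}
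\label{question:IK}
Let $\beta\in B_n$ and $d\geq 2$.
\begin{itemize}
\item[(i)] If $\beta^d\in QP(n)$, must $\beta$ belong to $QP(n)$?
\item[(ii)] If $\beta^d\in Dehn^+(n,k)$, must $\beta$ belong to $Dehn^+(n,k)$?
\end{itemize}
\end{question}

They answered (i) affirmatively for periodic braids and for products of positive twists along disjoint curves. For reducible braids they gave a criterion in terms of the tubular and interior braids, and they left the pseudo-Anosov case open.

We answer both parts negatively, and we measure how badly they fail.

\begin{definition}[Quasipositive exponents]
For a braid $\beta$ we put
\[ S(\beta)=\{k\in\Z_{>0} \mid \beta^k \mbox{ is quasipositive}\}. \]
\end{definition}

This set is closed under addition and depends only on the conjugacy class of $\beta$. An affirmative answer to (i) would mean that it is always empty or equal to $\Z_{>0}$.

\begin{theorem}[Quasipositive powers of $3$-braids]
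\label{theorem:main}
For a non-empty subset $S\subset\Z_{>0}$, the following are equivalent.
\begin{itemize}
\item[(a)] $S=S(\beta)$ for some $\beta\in B_3$.
\item[(b)] $S$ is closed under addition and $\Z_{>0}\setminus S$ is finite.
\end{itemize}
If (b) holds and $S\neq\Z_{>0}$, then $\beta$ can be chosen to be pseudo-Anosov and to close to a knot.
\end{theorem}

For instance, there is a $3$-braid that is not quasipositive although all its higher powers are. There is another whose first quasipositive power is the thousandth. The examples survive the addition of strands.

\begin{corollary}
\label{corollary:n}
For every $n\geq3$, every set satisfying (b) is $S(\beta)$ for some $\beta\in B_n$. Consequently $QP(n)$ is closed under taking roots if and only if $n\leq 2$.
\end{corollary}

\begin{corollary}
\label{corollary:Dehn}
The monoids $Dehn^+(3,2)$ and $Dehn^+(4,2)$ are not closed under taking roots. In particular, some mapping class of the one-holed torus is not a product of right-handed Dehn twists although its square is.
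\end{corollary}

The closure $\widehat{\beta^k}$ is the preimage of $\widehat\beta$ in the $k$-fold cyclic cover of $S^3$ branched along the braid axis. So the theorem has a counterpart for links.

\begin{corollary}
\label{corollary:link}
For every set $S$ satisfying (b), there is a $3$-braid $\beta$ such that the link $\widehat{\beta^k}$ is quasipositive exactly when $k\in S$. In particular, there is a quasipositive knot of period two whose quotient knot is not quasipositive.
\end{corollary}

The implication (a) $\Rightarrow$ (b) uses features special to three strands, and we do not know whether it holds in general.

\begin{question}
Is there a braid on $n\geq4$ strands for which $S(\beta)$ is non-empty and has infinite complement?
\end{question}

The paper is arranged as follows. In Section \ref{section:order} we treat quasipositivity as a partial order, collect the known results that we need, and prove (a) $\Rightarrow$ (b).

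In Section \ref{section:free} we solve the realization problem in free groups, where quasipositivity is decided by non-crossing chord diagrams \cite{O3,BG}. The main tool is a \emph{switch}: a word that can act either as the identity or as a prescribed element, and in no other way, in all products of bounded length.

In Section \ref{section:transfer} we send the free generators to bands that are far apart, and show that this creates no new quasipositive elements of bounded length. The argument combines Orevkov's criterion for $3$-braids \cite{O3} with small cancellation in a tree. Section \ref{section:proofs} completes the proofs.

The braids obtained in this way are long. In the Appendix, which uses only Section \ref{section:definition}, we give a short $5$-braid that answers Question \ref{question:IK} (i) and can be checked by hand.

\section{The quasipositive order}
\label{section:order}

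\subsection{Definition}
\label{section:definition}

Let $G$ be a braid group with its Artin generators, or a free group with a fixed basis. We call the generators \emph{positive letters} and their inverses \emph{negative letters}. An element of $G$ is \emph{quasipositive} if it is a product of conjugates of generators.

We write $\alpha\leq\beta$ if $\alpha^{-1}\beta$ is quasipositive. Since the quasipositive elements form a conjugation invariant monoid, this order is invariant under both left and right multiplication. Hence inequalities can be multiplied, and deleting positive letters from a word gives a smaller element. A homomorphism that sends each generator to a quasipositive element (possibly $1$) preserves the order.

We denote the exponent sum by $e$. A quasipositive braid $\beta$ is a product of exactly $e(\beta)$ bands.

\subsection{Known results on $3$-braids}

Let $\Delta=\sigma_1\sigma_2\sigma_1\in B_3$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, and $\Delta^2$ generates the center. Every $\alpha\in B_3$ satisfies $\alpha\geq\Delta^{-2C}$ for large $C$, because $\Delta^{2C}\alpha$ is then a positive braid.

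Every band is greater than $1$ in Dehornoy's left order \cite{De,La,O2}. Applying this to a braid and to its conjugate by $\Delta$ gives the following obstruction.

\begin{lemma}
\label{lemma:Dehornoy}
Let $i\in\{1,2\}$. A $3$-braid given by a word that contains $\sigma_i^{-1}$ but not $\sigma_i$ is not quasipositive.
\end{lemma}

The next statement is a part of Murasugi's classification.

\begin{theorem}\cite{Mu}
\label{theorem:Murasugi}
A periodic $3$-braid is conjugate to a power of $\sigma_1\sigma_2$ or of $\Delta$. A reducible non-periodic $3$-braid is conjugate to $\Delta^{2c}\sigma_1^a$ with $a,c\in\Z$. Every non-periodic $3$-braid is conjugate to $\Delta^{2c}u$, where $c\in\Z$ and $u$ is a word in the two letters $\sigma_1$ and $\sigma_2^{-1}$.
\end{theorem}

In particular, a periodic $3$-braid with a quasipositive power has $e\geq0$, and so it is itself quasipositive.

\begin{theorem}\cite{O3}, \cite[Corollary 1]{O4}
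\label{theorem:Orevkov}
Let $W$ be a positive word in $\sigma_1,\sigma_2$ and let $p\geq0$. Then $W\Delta^{-p}$ is quasipositive if and only if a word representing $\Delta^p$ can be obtained from $W$ by deleting letters.
\end{theorem}

We use this criterion in the following form.

\begin{lemma}
\label{lemma:modify}
Let $V$ be a word in $\sigma_1^{\pm1},\sigma_2^{\pm1}$ that represents a quasipositive $3$-braid. Then at most $e(V)$ of its letters $v$ can be replaced with braids
\[ v'\in\{1,\ \Delta^{-1},\ \sigma_1\Delta^{-1},\ \sigma_2\Delta^{-1}\},\qquad v'\leq v, \]
so that the resulting product is trivial.
\end{lemma}

\begin{proof}
Substitute $\sigma_1^{-1}=\sigma_2\sigma_1\Delta^{-1}$ and $\sigma_2^{-1}=\sigma_1\sigma_2\Delta^{-1}$ in $V$. Moving every $\Delta^{-1}$ to the right end only changes the indices of the positive letters, and this commutes with deleting them. So by Theorem \ref{theorem:Orevkov} the substituted word becomes trivial after we delete some positive letters. The exponent sum shows that there are $e(V)$ of them.
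\end{proof}

\subsection{Almost all powers are quasipositive}

\begin{proposition}
\label{proposition:dominant}
Suppose that $\beta\in B_3$ and $S(\beta)\neq\emptyset$. Then either $\beta$ is conjugate to $\sigma_1^a$ with $a\geq0$, or $\beta^P\geq\Delta^2$ for some $P>0$.
\end{proposition}

\begin{proof}
Take $d\in S(\beta)$, and assume that $\beta\neq1$. Since $B_3$ is torsion-free, $\beta^d$ is a non-empty product of bands. Thus $e(\beta)>0$, and $\beta^d\geq z\sigma_1z^{-1}$ for some $z\in B_3$. If $\beta$ is periodic, then $\beta^6=\Delta^{2e(\beta)}\geq\Delta^2$.

Otherwise we may assume that $\beta=\Delta^{2c}u$ as in Theorem \ref{theorem:Murasugi}. If $c\leq0$, then $\beta^d$ is given by a word without the letter $\sigma_2$. Lemma \ref{lemma:Dehornoy} then forces $c=0$ and $u=\sigma_1^a$.

So let $c\geq1$. Choose $C\geq0$ with $z^{\pm1}\geq\Delta^{-2C}$. For $m\geq0$ we have
\[ \beta^{dm}\geq z\sigma_1^mz^{-1}\geq\Delta^{-4C}\sigma_1^m. \]
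Let $b$ be the number of letters $\sigma_2^{-1}$ in $u$. For $j\geq1$, deleting the letters $\sigma_1$ from $u^j$ gives
\[ \beta^j\geq\Delta^{2cj}\sigma_2^{-bj}=\Delta^{2cj-2}\,(\Delta\sigma_1^{-bj}\Delta)\geq\Delta^{2cj-2}\sigma_1^{-bj}. \]
Take $j=2C+2$ and $m=bj$, and multiply the two inequalities. We get $\beta^{dm+j}\geq\Delta^{2cj-2-4C}\geq\Delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} (a) $\Rightarrow$ (b)]
In the first case of Proposition \ref{proposition:dominant} we have $S(\beta)=\Z_{>0}$. In the second case, choose $C$ with $\beta^r\geq\Delta^{-2C}$ for all $0\leq r<P$. Then $\beta^{Pt+r}\geq1$ whenever $t\geq C$.
\end{proof}

\section{Quasipositive powers in free groups}
\label{section:free}

\subsection{Matchings}

We write the letters of a word, not necessarily reduced, around the boundary of a disk.

\begin{definition}[Matching]
A \emph{matching} of a word is a family of pairwise disjoint chords, each joining a letter $x^{-1}$ to a letter $x$, such that every negative letter is an endpoint of a chord.
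\end{definition}

The following criterion is known \cite{O3,BG}. We include its short proof.

\begin{lemma}
\label{lemma:matching}
A word represents a quasipositive element of a free group if and only if it has a matching.
\end{lemma}

\begin{proof}
Given a matching, delete the unmatched letters, which are all positive. The remaining word is trivial, as we see by cancelling innermost chords.

Conversely, a word of the form $\prod g_ix_ig_i^{-1}$ has an obvious matching. So it suffices to see that having a matching is preserved by inserting or removing an adjacent cancelling pair. An inserted pair is matched to itself, and a pair matched to itself can simply be removed. Consider any other pair. If both of its letters are matched, we join their two chords into one. If only the negative letter is matched, we erase its chord.
\end{proof}

We will repeatedly cut the disk along a family of disjoint chords. We call the resulting pieces \emph{faces}, and we call the intervals of the circle between consecutive endpoints \emph{arcs}. The boundary of a face is traced by the following rule:
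\begin{equation}
\label{eqn:rule}
\begin{minipage}{0.85\textwidth}
at the end of an arc, follow the chord to its other endpoint, and continue along the arc that begins there.
\end{minipage}
\end{equation}

\subsection{Switches}

Let $\rho$ be a word, and let $\Pi$ be obtained from $\rho$ by deleting its negative letters. Then $\Pi\geq1$ and $\Pi\geq\rho$. Given $K\geq1$, choose an even integer $M>\binom K2$ and new free generators $z_1,\ldots,z_M$.

\begin{definition}[Switch]
The \emph{switch} for $\rho$ and $K$ is the word
\[ T=z_M^{-1}\cdots z_1^{-1}\;\Pi\;(z_1\rho^{-1}z_1)(z_2\,\rho\, z_2)(z_3\rho^{-1}z_3)\cdots(z_M\,\rho\, z_M). \]
\end{definition}

\begin{lemma}
\label{lemma:switch}
The switch $T$ has the following properties.
\begin{itemize}
\item[(i)] $T\geq1$ and $T\geq\rho$.
\item[(ii)] Let $k\leq K$, and let $A_1,\ldots,A_k$ be words in generators other than $z_1,\ldots,z_M$. If $TA_1TA_2\cdots TA_k$ is quasipositive, then so is $\rho^{\varepsilon_1}A_1\rho^{\varepsilon_2}A_2\cdots\rho^{\varepsilon_k}A_k$ for some $\varepsilon_1,\ldots,\varepsilon_k\in\{0,1\}$.
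\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $r_j=\rho^{(-1)^j}$, $T_0=\Pi$ and $T_j=z_j^{-1}T_{j-1}z_jr_jz_j$, so that $T=T_M$. We show by induction that $T_j\geq1$ and $T_j\geq r_j$. This holds for $j=0$. From $T_{j-1}\geq1$ we get $T_j\geq r_jz_j\geq r_j$. From $T_{j-1}\geq r_{j-1}=r_j^{-1}$ we get
\[ T_j\geq z_j^{-1}r_j^{-1}z_jr_jz_j\geq z_j^{-1}r_j^{-1}r_jz_j=1. \]

(ii) Fix a matching of $TA_1\cdots TA_k$. The letter $z_j^{-1}$ in the $a$-th copy of $T$ is matched with one of the two letters $z_j$ in some copy of $T$. Let $f_j(a)$ be the index of that copy.

We claim that for $a\neq b$ there is at most one $j$ with $f_j(a)=f_j(b)$. Suppose that $f_j(a)=f_j(b)$. The two chords concerned end at the two ends of one subword $z_jr_jz_j$. Together with the interval of the circle carrying this subword, they form a path in the closed disk joining the letters $z_j^{-1}$ of the copies $a$ and $b$. Two different values of $j$ would give disjoint paths, since $r_j$ contains none of the new generators. But the endpoints of these paths would interlace, since the letters $z_j^{-1}$ come in the same order in both copies. This is impossible, and the claim follows.

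As $M>\binom k2$, some $f_j$ is injective, hence bijective. Fix such a $j$. In each copy of $T$, exactly one of the two letters $z_j$ is matched. Cut the disk along the $k$ chords labelled $z_j$. The arcs are alternately \emph{inner}, running from a letter $z_j^{-1}$ to the matched $z_j$ of the same copy, and \emph{outer}, running from a matched $z_j$ to the next $z_j^{-1}$. By \eqref{eqn:rule}, the arcs of a face are all inner or all outer.

Every other chord lies in a single face. Therefore the matching restricts to a matching of the word obtained by concatenating the outer arcs (without their endpoints), and this word is quasipositive. Now send $z_1,\ldots,z_M$ to $1$. The $a$-th outer arc becomes $\rho^{\varepsilon_a}A_a$, where $\varepsilon_a$ is
\[ \sum_{i=j}^M(-1)^i\quad\mbox{or}\quad\sum_{i=j+1}^M(-1)^i, \]
according as the first or the second $z_j$ is matched. Both sums lie in $\{0,1\}$ because $M$ is even.
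\end{proof}

\subsection{Realizing a semigroup}

\begin{proposition}
\label{proposition:free}
Let $S\subset\Z_{>0}$ be the additive semigroup generated by $k_1,\ldots,k_r$, and let $K\geq1$. There is a word $w$ in a finitely generated free group such that
\begin{itemize}
\item[(i)] $w^k$ is quasipositive for every $k\in S$;
\item[(ii)] if $1\leq k\leq K$ and $w^k$ is quasipositive, then $k\in S$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x,y$ be free generators and put $u=xy^{-1}$. Let $T^{(i)}$ be the switch for $u^{-k_i}$ and $K$, where different switches use different new generators. Put
\[ w=u\,T^{(1)}T^{(2)}\cdots T^{(r)}. \]
By Lemma \ref{lemma:switch} (i), we have $w\geq u$ and $w\geq u^{1-k_i}$. Hence $w^{k_i}\geq u^{k_i-1}u^{1-k_i}=1$, which proves (i).

Suppose that $w^k$ is quasipositive and $k\leq K$. We apply Lemma \ref{lemma:switch} (ii) to $T^{(1)},\ldots,T^{(r)}$ in turn, each time after a cyclic permutation of the word. It follows that $u^{s}$ is quasipositive for some $s=k-\sum n_ik_i$ with integers $n_i\geq0$. Its exponent sums in $x$ and $y$ are $s$ and $-s$, and both must be non-negative. Thus $s=0$ and $k\in S$.
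\end{proof}

\section{From free groups to $3$-braids}
\label{section:transfer}

Let $F$ be the free group on $x_1,\ldots,x_m$. A homomorphism $F\to B_3$ that sends each $x_i$ to a band preserves quasipositivity. In this section we choose the bands so that the converse holds for all words of bounded length.

\begin{theorem}[Transfer to $3$-braids]
\label{theorem:transfer}
For every $E\geq1$ there is a homomorphism $\phi:F\to B_3$ sending each $x_i$ to a band, such that a word $w$ of length at most $E$ is quasipositive in $F$ if and only if $\phi(w)$ is quasipositive in $B_3$. The transpositions underlying the bands $\phi(x_i)$ can be prescribed arbitrarily.
\end{theorem}

\subsection{The Farey tree}

The group $B_3/\langle\Delta^2\rangle\cong PSL(2,\Z)$ acts on the trivalent planar tree dual to the Farey tessellation. The action is simply transitive on oriented edges and preserves left and right turns. Put
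\[ L=\sigma_1,\qquad R=\sigma_2^{-1}. \]
There is an oriented edge $\epsilon$ that is reversed by $\Delta$, and whose left and right continuations are $L\epsilon$ and $R\epsilon$.

Let $\mu(\gamma)$ be the midpoint of $\gamma\epsilon$. Then $\mu(\gamma\Delta^{\pm1})=\mu(\gamma)$, and $\mu(\gamma\sigma_i^{\pm1})$ is the midpoint of an edge adjacent to $\gamma\epsilon$. Let $g$ be a word in the two letters $L,R$, and let $p$ run over its prefixes. The points $\mu(\gamma p)$ trace a geodesic whose sequence of turns is $g$, and the edges $\gamma p\,\epsilon$ point along it. Traversing a geodesic backwards reverses its sequence of turns and exchanges $L$ and $R$.

\subsection{The choice of bands}

Put $N=40E^2$. Choose pairwise distinct integers $n_{i,s}\geq2$ for $1\leq i\leq m$ and $1\leq s\leq N$, and define
\[ g_i=LR^{n_{i,1}}LR^{n_{i,2}}\cdots LR^{n_{i,N}}L,\qquad \phi(x_i)=g_i\sigma_1g_i^{-1}. \]
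Suppose that $n_{i,1},\ldots,n_{i,j}$ are odd and the other $n_{i,s}$ are even. Then $\phi(x_i)$ has the same permutation as $(\sigma_1\sigma_2)^j\sigma_1(\sigma_1\sigma_2)^{-j}$. The values $j=0,1,2$ give all three transpositions.

We call the subword $LR^{n_{i,s}}L$ of $g_i$ the \emph{block} $(i,s)$, and we call $s$ its \emph{index}. Two properties are evident:
\begin{equation}
\label{eqn:unique}
\begin{minipage}{0.85\textwidth}
the word $LR^{n_{i,s}}L$ occurs exactly once in all of $g_1,\ldots,g_m$, and the word $RL^{n_{i,s}}R$ does not occur in any of them.
\end{minipage}
\end{equation}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem \ref{theorem:transfer}]
Let $w$ be a non-empty word of length at most $E$ such that $\phi(w)$ is quasipositive. We must show that $w$ is quasipositive.

Let $V=v_1\cdots v_\ell$ be the word obtained from $w$ by writing $g_i\sigma_1^{\pm1}g_i^{-1}$ for each letter $x_i^{\pm1}$, without any cancellation. We have $e(V)\leq E$. By Lemma \ref{lemma:modify}, we can \emph{modify} at most $E$ letters to get $v_1'\cdots v_\ell'=1$, where $v_n'=v_n$ for the unmodified letters. For a \emph{position} $0\leq n\leq\ell$, put $\gamma_n=v_1'\cdots v_n'$. Consecutive points $\mu(\gamma_n)$ are equal or lie on adjacent edges. Joining them by geodesics, we obtain a closed walk in the tree that meets midpoints only at positions.

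\medskip
\noindent\emph{Step 1: choosing an index.}
The modified letters cut the occurrences of the words $g_i^{\pm1}$ in $V$ into subwords, possibly empty, which we call \emph{runs}. There are at most $3E$ runs, and every position belongs to one of them, counting endpoints.

On a run we have $\gamma_n=\delta p$, where $\delta$ is fixed and $p$ ranges over consecutive prefixes of some $g_i$. The prefixes grow if the run lies in $g_i$, and shrink if it lies in $g_i^{-1}$. So each run traces a geodesic, possibly a single point. We direct it along the edges $\gamma_n\epsilon$. In this direction its sequence of turns is a subword of $g_i$. We speak of the blocks of an occurrence of $g_i^{-1}$ in the obvious sense.

Call an index $s$ \emph{bad} if one of the following holds.
\begin{itemize}
\item[(1)] A modified letter lies in a block of index $s$.
\item[(2)] There are runs $A,B$ and a block of index $s$ contained in $A$ whose segment meets the geodesic of $B$ but is not contained in it.
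\end{itemize}
A letter lies in at most two blocks, so (1) holds for at most $2E$ indices. In case (2), the geodesics of $A$ and $B$ meet in a segment, and the block contains an endpoint of that segment. A point lies on at most two blocks of $A$, so (2) holds for at most $4(3E)^2$ indices. Since $N>36E^2+2E$, we can fix an index $s$ that is not bad.

\medskip
\noindent\emph{Step 2: marked positions.}
Write $g_i=p_iq_i$, where $p_i$ ends with the first letter of the block $(i,s)$. In each occurrence of $g_i=p_iq_i$ or of $g_i^{-1}=q_i^{-1}p_i^{-1}$, mark the position between the two factors. We say that this mark has \emph{color} $i$, and that it is \emph{opening} in the first case and \emph{closing} in the second. At a mark $n$ the walk passes straight through the edge $\gamma_n\epsilon$. It follows the orientation of this edge at an opening mark, and goes against it at a closing mark.

\begin{claim*}
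If $n$ is a mark and $n'$ is a position with $\mu(\gamma_{n'})=\mu(\gamma_n)$, then $n'$ is a mark of the same color, and $\gamma_{n'}\epsilon=\gamma_n\epsilon$ as oriented edges.
\end{claim*}

Indeed, as (1) fails, the block $(i,s)$ around $n$ is contained in a run $A$. Let $B$ be a run containing $n'$. As (2) fails, the geodesic of $B$ contains the segment of this block. By \eqref{eqn:unique}, the directions of $A$ and $B$ agree on the segment, and the segment is a block $(i,s)$ of $B$ as well. A geodesic visits each point only once, so $n'$ is the mark of that block. This proves the claim.

Consider the edges $\gamma_n\epsilon$ for all marks $n$, and collapse every other edge of the tree. By the claim, our walk becomes a closed edge path in a tree, with exactly one step for each mark. Such a path is reduced to a point by cancelling backtracks. These cancellations pair off the marks. If we write $V$ around the boundary of a disk, the pairs are joined by disjoint chords.

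Paired marks $n,n'$ cross the same edge in opposite directions. By the claim, they have the same color, one is opening and the other is closing, and
\begin{equation}
\label{eqn:central}
\gamma_n^{-1}\gamma_{n'}\in\langle\Delta^2\rangle.
\end{equation}

\medskip
\noindent\emph{Step 3: the faces.}
Cut the disk along these chords. There are two kinds of arcs. An \emph{inner} arc runs from an opening mark to a closing mark. It carries a word $q_i\sigma_1^{\pm1}q_i^{-1}$ and corresponds to one letter $x_i^{\pm1}$ of $w$. An \emph{outer} arc runs from a closing mark to an opening mark, and carries a word $p_i^{-1}p_j$.

For a face $f$, let $b_f$ be the product of the words on its arcs in cyclic order, starting from any arc. Let $b_f'$ be the same product formed with the letters $v_n'$. Then $b_f'\leq b_f$. By \eqref{eqn:rule} there are two possibilities.
\begin{itemize}
\item All arcs of $f$ are inner and have the same color $i$. Then $b_f=q_i\sigma_1^{c_f}q_i^{-1}$, where $c_f$ is the exponent sum of the corresponding letters of $w$.
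\item All arcs of $f$ are outer. Then the product telescopes, so $b_f=1$. We put $c_f=0$.
\end{itemize}
An arc from $n$ to $n'$ contributes $\gamma_n^{-1}\gamma_{n'}$ to $b_f'$. This includes the arc through the base point, because $\gamma_\ell=\gamma_0=1$. Hence \eqref{eqn:central} shows that $b_f'=\Delta^{2t_f}$ for some $t_f\in\Z$. Every arc belongs to exactly one face, so
\[ 6\sum_ft_f=e(v_1'\cdots v_\ell')=0. \]

The inequality $b_f'\leq b_f$ says that $\sigma_1^{c_f}\Delta^{-2t_f}$ is quasipositive. Lemma \ref{lemma:Dehornoy}, applied to $\sigma_2$, gives $t_f\leq0$. Therefore $t_f=0$ for all $f$, and it follows that $c_f\geq0$.

The faces with inner arcs thus define a non-crossing partition of the letters of $w$, in which each part involves a single generator and has non-negative exponent sum. Some part consists of consecutive letters. Deleting it does not increase the element, and leaves a word with a partition of the same kind. By induction $w\geq1$.
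\end{proof}

\section{Proofs of the main results}
\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{theorem:main} (b) $\Rightarrow$ (a)]
Choose $K\geq1$ such that $S$ contains every integer greater than $K$. Then $S$ is generated by its elements that are at most $2K+1$. Let $w$ be the word given by Proposition \ref{proposition:free} for $S$ and $K$.

Append one or two new positive generators to $w$ to make its length even. This does not change which powers are quasipositive: the new word is greater than the old one, and is sent to it by killing the new generators. We keep the name $w$. Its last letter is now a generator that occurs only once.

Apply Theorem \ref{theorem:transfer} with $E$ equal to $K$ times the length of $w$. Prescribe the transposition $(2\,3)$ for the last letter and $(1\,2)$ for all other generators, and put $\beta=\phi(w)$. Then $S\subset S(\beta)$. If $k\notin S$, then $k\leq K$ and $w^k$ is not quasipositive, so neither is $\beta^k$. Hence $S(\beta)=S$.

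The permutation of $\beta$ is a $3$-cycle, so its closure is a knot. If $S\neq\Z_{>0}$, then $\beta$ is not quasipositive but has a quasipositive power, so it is not periodic. It is not conjugate to $\Delta^{2c}\sigma_1^a$ either, because of its permutation. By Theorem \ref{theorem:Murasugi} it is pseudo-Anosov.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:n}]
Orevkov proved that $\alpha\in B_j$ is quasipositive if and only if $\alpha\sigma_j\in B_{j+1}$ is \cite{O1}. If $\alpha\in B_3$ is quasipositive as an element of $B_n$, then so is $\alpha\sigma_3\cdots\sigma_{n-1}$, and hence $\alpha$ is quasipositive in $B_3$. Thus the inclusion $B_3\subset B_n$ does not change $S(\beta)$. For $n\leq2$, quasipositivity just means $e\geq0$, which passes to roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Dehn}]
We have $Dehn^+(n,2)=QP(n)$ for $n\leq4$ by \cite[Theorem 3.2]{IK}. Apply Corollary \ref{corollary:n} with $S=\{2,3,4,\ldots\}$. For $n=3$ the double branched cover of the disk is the one-holed torus.
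\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:link}]
We use two known results. Every quasipositive link has a quasipositive braid representative of minimal index \cite[Theorem 1.2]{Ha}. By the classification of closed $3$-braids \cite{BM}, a $3$-braid whose closure has braid index at most two is conjugate to some $\sigma_1^j\sigma_2^{\pm1}$; and two $3$-braids with the same closure of braid index three are conjugate, possibly after one of the two words is read backwards.

Take $\beta$ with $S(\beta)=S$. If $k\in S$, then $\widehat{\beta^k}$ is quasipositive. Let $k\notin S$ and put $\alpha=\beta^k$. Then $\alpha$ is not quasipositive, but some power of it is.

If $\alpha$ were conjugate to $\sigma_1^j\sigma_2^{\pm1}$, one of these two exponents would be negative. Lemma \ref{lemma:Dehornoy} would then show that no power of $\alpha$ is quasipositive. So $\widehat\alpha$ has braid index three. If $\widehat\alpha$ were a quasipositive link, it would be the closure of a quasipositive $3$-braid. Conjugation and reading backwards both preserve quasipositivity, so $\alpha$ would be quasipositive, a contradiction.

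For the last assertion, take $S=\{2,3,4,\ldots\}$ and choose $\beta$ so that it closes to a knot. Then $\widehat{\beta^2}$ is a quasipositive knot of period two, and its quotient is $\widehat\beta$.
\end{proof}

\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix: an explicit example on five strands}

Consider the bands $a_1=\sigma_1$ and $a_k=(\sigma_2\cdots\sigma_k)^{-1}\sigma_1(\sigma_2\cdots\sigma_k)$ for $k=2,3,4$ in $B_5$.

\begin{theorem}
The $5$-braid
\[ \beta=a_1^{-1}a_3\,a_4\,a_1\,a_4^{-1}a_2\,a_3^{-1}a_2\,a_1\,a_2^{-1}a_4\,a_3 \]
is not quasipositive, but $\beta^2$ is quasipositive.
\end{theorem}

\begin{proof}
Number the twelve factors from the left. Deleting the factors $2,3,9,11$ leaves $a_4^{-1}a_2$ after cancellation. Deleting the factors $4,6,8,12$ leaves $a_2^{-1}a_4$. All the deleted factors are bands, so $\beta^2\geq(a_4^{-1}a_2)(a_2^{-1}a_4)=1$.

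To see that $\beta$ is not quasipositive we use the symplectic representation, that is, the reduced Burau representation at $-1$. Equip $\Z^4$ with the skew-symmetric form such that $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $|i-j|\neq1$. Its Gram matrix $J$ has determinant $1$. Put $\tau_v(u)=u+\langle v,u\rangle v$. Then $\sigma_i\mapsto\tau_{e_i}$ defines a representation $\psi$ of $B_5$, and every band is sent to some $\tau_v$.

For vectors $w_1,\ldots,w_4$, expanding the product gives
\[ \tau_{w_1}\tau_{w_2}\tau_{w_3}\tau_{w_4}-I=W\,U\,W^{T}J, \]
where $W$ has columns $w_1,\ldots,w_4$ and $U$ is upper triangular with ones on the diagonal. The determinant of this matrix is $(\det W)^2$. Since $e(\beta)=4$, quasipositivity of $\beta$ would imply $\det(\psi(\beta)-I)\geq0$.

We have $\psi(a_k)=\tau_{v_k}$ with $v_k=e_1+\cdots+e_k$, and $\langle v_j,v_k\rangle=1$ for $j<k$. In the basis $v_1,\ldots,v_4$, the map $\psi(a_k^{\pm1})$ adds $\pm(\sum_{j>k}u_j-\sum_{j<k}u_j)$ to the $k$-th coordinate of $u$ and fixes the others. Performing these twelve row operations, starting from the rightmost factor, we find
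\[ \psi(\beta)=\begin{pmatrix}-12&-2&20&15\\-3&-1&1&1\\9&2&-10&-8\\4&1&-6&-4\end{pmatrix},\qquad\det(\psi(\beta)-I)=-7. \]
Hence $\beta$ is not quasipositive.
\end{proof}

\end{document}
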